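\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}
\title[Cyclic permutation orbifolds of Virasoro vertex algebras]
{A sharp Noether bound for cyclic permutation orbifolds of Virasoro vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe strong generators of the cyclic orbifold $(\V_c^{\otimes n})^{\ZZ_n}$ of the universal Virasoro vertex algebra for arbitrary $n$ and $c$. This algebra is always strongly finitely generated. For all but finitely many pairs $(n,c)$ with $n\geq5$, the largest weight in a minimal strong generating set is exactly $2n+2$. For every $c\neq0$ we find the exact number of generators in each weight above $n+106$. We also prove that $(\V_c^{\otimes 4})^{\ZZ_4}$ is of type $(2,4^2,5,6^4,7^3,8^8,9^5,10^8,11^4)$ outside a finite set of central charges.
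\end{abstract}

\maketitle

\section{Introduction}

Let $\V_c$ be the universal Virasoro vertex algebra of central charge $c$. The group $\ZZ_n$ rotates the factors of $\V_c^{\otimes n}$, and its fixed points form the \emph{cyclic orbifold} $(\V_c^{\otimes n})^{\ZZ_n}$. The \emph{type} of this algebra is the list of weights of a minimal strong generating set; we do not require the generators to be primary. We write $\beta(n,c)$ for the supremum of these weights. It is the analogue of the Noether number in classical invariant theory.

Milas, Penn and Sadowski \cite{MPS} found the type for $n=2$, and for $n=3$ with $c\ne0$. Generically it is $(2,4,6,8)$ and $(2,4,5,6^3,7,8^3,9^3,10^2)$, respectively. They treated the $S_3$-orbifold in \cite{MPS2}. For larger $n$, work of Creutzig and Linshaw \cite{CL} gives $\beta(n,c)<\infty$ for generic $c$, and a recent general theorem of Riesen \cite{R} gives it whenever $\V_c$ is simple. See also \cite{GS} for related finiteness results. These results do not identify the weights of the generators.

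Here we treat all $n$ and all $c$, including $c=0$ and the other central charges at which $\V_c$ is not simple. We prove that $2n+2\leq\beta(n,c)<\infty$ always, and that
\[
\beta(n,c)=2n+2
\]
in each of the following cases:
\begin{itemize}
\item[(a)] $n\geq5$, and $c$ lies outside a finite set depending on $n$;
\item[(b)] $n\geq104$ and $c\neq0$;
\item[(c)] $n$ exceeds an absolute constant, and $c$ is arbitrary.
\end{itemize}
So only finitely many pairs $(n,c)$ with $n\geq5$ can be exceptional (Corollary \ref{main}). The restriction $n\geq5$ is necessary, since generically $\beta=8,10,11$ for $n=2,3,4$.

Several of our tools come from earlier work. Removing generators through quantum corrections to classical relations goes back to \cite{BFH}, and was developed by Linshaw and his collaborators (see \cite{LL}). The large $c$ limit is used as in \cite{CL,MPS2}. Translating an invariant cluster of fields and inserting auxiliary pairs of fields are the main devices of Riesen's proof \cite{R}; our Lemma \ref{cluster} is a version of his partial translation equations. We combine these with an extremal choice of correlation function and the multiplicity Schwartz--Zippel lemma \cite{DKSS}. For $c\ne0$ this bounds the number of derivatives in a generator independently of $n$.

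Section 2 contains notation and three general lemmas. In Section 3 we bound the number of derivatives (Theorem \ref{deriv}). In Section 4 we use the structure of long zero-sum sequences \cite{SC,Y} to count the generators of high weight exactly (Theorem \ref{count}), which gives (b) and (c). Section 5 proves (a) for $n\geq6$. Section 6 settles $n=5$ and finds the full generic type for $n=4$ (Theorem \ref{small}). Section 7 records what remains open. No computer calculations are needed.

\section{Cyclic orbifolds of $\V_c^{\otimes n}$}

Let $n\geq 2$, let $L_1,\dots,L_n$ be the Virasoro fields of the factors, and put $U_a=\sum_je^{2\pi iaj/n}L_j$ for $a\in\ZZ_n$. These fields freely generate $\V_c^{\otimes n}$, and
\begin{equation}\label{ope}
[U_a{}_\lambda U_b]=\epsilon(\partial+2\lambda)U_{a+b}+\tfrac{\gamma}{6}\lambda^3\delta_{a+b,0},
\end{equation}
where $(\gamma,\epsilon)=(nc/2,1)$ until Section 5. We give $U_a$ \emph{charge} $a$, so that the orbifold $\cO$ is the part of charge zero. Multiplying all charges by a unit of $\ZZ_n$ is an automorphism.

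Let $\cO_+$ be the part of positive weight, let $C_1$ be the span of $\partial u$ and $u_{(-1)}v$ for $u,v\in\cO_+$, and put $Q=\cO_+/C_1$. Homogeneous vectors form a minimal strong generating set exactly when their images form a basis of $Q$ \cite{Li}. So there are $\dim Q_w$ generators of weight $w$.

A \emph{word} is a sequence $S=(g_1,\dots,g_k)$ in $\ZZ_n$ with sum zero. Its positions are called \emph{letters}, and $g^r$ stands for $r$ letters of charge $g$. A set of letters is \emph{neutral} if its total charge is zero. A nonempty word is an \emph{atom} if no nonempty proper set of letters is neutral. Atoms have length at most $n$. For $\Phi\in\CC[t_1,\dots,t_k]$ define $[S,\Phi]\in\cO$ linearly by
\[
[S,t_1^{\alpha_1}\cdots t_k^{\alpha_k}]={:}\partial^{\alpha_1}U_{g_1}\cdots\partial^{\alpha_k}U_{g_k}{:}.
\]
Let $\cO_{\leq k}$ be the span of these vectors for words of length at most $k$, and write $t_I=\sum_{i\in I}t_i$.

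We work with nonzero functionals $f\in Q_w^*$, $w\geq3$, extended by zero to all other weights and charges. The \emph{level} of $f$ is the least $k$ with $f(\cO_{\leq k})\neq0$, and we put
\[
d=w-2k.
\]
Let $t_i$ act as $\partial/\partial z_i$. For a word $S$ of length $k$, define a homogeneous polynomial $F_S(z_1,\dots,z_k)$ of degree $d$ by $(\Phi F_S)(0)=f([S,\Phi])$. It is symmetric in letters of equal charge. Since $f$ kills $C_1$, it is translation invariant, and it vanishes unless $S$ is an atom. In particular $2\leq k\leq n$. We call the family $(F_S)$ the \emph{leading term} of $f$. Then $\dim Q_w$ is the sum over $k$ of the dimensions of the spaces of leading terms of level $k$.

\subsection{Quantum corrections}
Let $R$ be a word and $I$ a nonempty proper neutral set of its letters. Define $[R,\Phi]_I\in C_1$ in the same way as $[R,\Phi]$, but send a monomial to $X_{(-1)}X'$, where $X$ and $X'$ are the normally ordered products over $I$ and its complement. For letters $x,y$, let $R/xy$ be the word in which they are merged into one letter $*$ of charge $g_x+g_y$. Let $R\setminus xy$ be obtained by deleting both. Put
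\[
B_{xy}=\epsilon\big[R/xy,\,(t_*+2\lambda)\Phi|_{t_x=-\lambda,\,t_y=t_*+\lambda}\big]
+\tfrac\gamma6\,\delta_{g_x+g_y,0}\big[R\setminus xy,\,\lambda^3\Phi|_{t_x=-\lambda,\,t_y=\lambda}\big].
\]
The next lemma is the first order of the noncommutative Wick formula \cite{K}.

\begin{lem}\label{wick}
If the letters of $I$ come first in $R$, then
\[
[R,\Phi]_I=[R,\Phi]+\sum_{x\in I,\ y\notin I}\int_0^{t_{I\setminus x}}B_{xy}\,d\lambda+\cdots.
\]
The omitted terms use \eqref{ope} at least twice. Each use either gives a factor $\epsilon$ and shortens the word by one, or gives a factor $\gamma$ and shortens it by two. Exchanging adjacent letters $x,y$ subtracts from $[R,\Phi]$ the integral from $-t_*$ to $0$ of the first summand of $B_{xy}$.
\end{lem}

\begin{proof}
Take the constant term in $Y(X,s)X'$, splitting each factor of $X$ into creation and annihilation parts. The terms without annihilation modes give $[R,\Phi]$. A single annihilation mode, of index $m$ and belonging to the letter $x$, comes with the factor $t_{I\setminus x}^{m+1}/(m+1)!$. Bracketing it once with $y$ and summing over $m$ gives the integral. Every other term needs two brackets. The last assertion is the commutator formula for two $(-1)$-modes.
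\end{proof}

We call $[R,\Phi]_I-[R,\Phi]_{I'}$ a \emph{correction}. It lies in $C_1\cap\cO_{\leq|R|-1}$. If $R/xy$ is an atom, then $I$ and $I'$ both separate $x$ from $y$. For $x\in I\cap I'$, the correction contains the first summand of $B_{xy}$ integrated from $t_{I'\setminus x}$ to $t_{I\setminus x}$. If $I'$ contains $y$ instead, the same holds modulo derivatives with $I'$ replaced by its complement: substitute $\lambda\mapsto-t_*-\lambda$ and include the reordering term.

Suppose that $S=R/xy$ is an atom whose length is the level of $f$, and that no other pair of letters of $R$ merges to give an atom. Take $I=A\cup x$ and $I'=A'\cup x$, and let $\Phi$ be $1$ or $t_x$ times any polynomial in the letters other than $x,y$. Combining the two resulting integrals gives
\begin{equation}\label{first}
(t_A-t_{A'})(t_*+t_A+t_{A'})F_S=0,\qquad (t_A-t_{A'})^3F_S=0.
\end{equation}

\subsection{Correlation functions}
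For vectors $v_i\in\V_c^{\otimes n}$ that are homogeneous in weight and charge, put
\[
F=\langle v_1,\dots,v_j\rangle=f\big(Y(v_1,z_1)\cdots Y(v_j,z_j)\vac\big).
\]
This is a translation invariant rational function, homogeneous of degree $w-\sum\operatorname{wt}v_i$, with poles only on the diagonals \cite{FHL}. We write $F^0$ for the function obtained by using the vacuum coefficient in place of $f$. For an atom $S$ whose length is the level, $F_S=\langle U_{g_1},\dots,U_{g_k}\rangle$.

Let $\tau_I$ be the indicator vector of a set $I$ of insertions, and let $\deg_IF$ be the degree in $s$ of $F(z+s\tau_I)$. By locality and associativity, the expansion at $s=\infty$ is
\begin{equation}\label{expand}
F(z+s\tau_I)=f\big(Y(X,s)X'\big),\qquad X=\prod_{i\in I}Y(v_i,z_i)\vac,\quad X'=\prod_{i\notin I}Y(v_i,z_i)\vac.
\end{equation}
Taking a Laurent coefficient along $z_i=z_{i'}$, with $i,i'\notin I$, selects a coefficient of $X'$. So it does not increase $\deg_I$.

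\begin{lem}\label{cluster}
If $I$ is neutral, then $\deg_IF\leq0$. For nonempty proper $I$ the limit of $F(z+s\tau_I)$ as $s\to\infty$ is $F_IF^0_{I^c}+F^0_IF_{I^c}$, where the subscripts show which insertions are kept.
\end{lem}

\begin{proof}
The coefficients of $X$ and $X'$ lie in $\cO$. If both have positive weight, then $f$ kills all nonnegative powers of $s$ in \eqref{expand}. If one is the vacuum, the contribution is constant, because $f\circ\partial=0$.
\end{proof}

\begin{lem}\label{cube}
Let $F\neq0$ be a translation invariant rational function of $z_1,\dots,z_j$, homogeneous of degree $D$, with poles only on the diagonals. Suppose that $\deg_IF\leq N$ for all $I$, where $N>0$. Then $D\leq(2-2^{2-j})N<2N$. If $F$ is a polynomial and $N\in\{3,4\}$, then $D\leq2N-2$.
\end{lem}

\begin{proof}
A homogeneous polynomial $P\ne0$ has multiplicity $\deg P-\deg_IP$ at $\tau_I$. By \cite[Lemma 8]{DKSS}, the sum of its multiplicities over $\{0,1\}^j$ is at most $2^{j-1}\deg P$. So the average of $\deg_IP$ is at least $\frac12\deg P$. Equality holds for $P=z_i-z_{i'}$, and hence the average of $\deg_IF$ is at least $D/2$. The empty and full sets contribute zero, which gives the first claim.

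It remains to exclude $(N,D)=(3,5)$ and $(4,7)$ for polynomials. Set variables equal for as long as $F$ stays nonzero; this preserves the hypotheses. Then the Vandermonde determinant divides $F$. The first claim excludes $j\leq3$, so $j=4$ and $F$ is the Vandermonde determinant times a nonzero linear form. This has $\deg_IF=5$ for some $I$ of size two.
\end{proof}

\section{The orbifold $(\V_c^{\otimes n})^{\ZZ_n}$ at arbitrary central charge}

We estimate $\deg_IF$ by inserting additional generators, which we call \emph{probes}.

\begin{lem}\label{probe}
Let $F$ be a correlation function and $I$ a set of charge $a\neq0$. Form $\widetilde F$ by inserting $U_a(x)$ and $U_{-a}(y)$. Let $E$ be the sum of the pole orders of $\widetilde F$ at $x=z_i$ for $i\in I$ and at $y=z_i$ for $i\notin I$. Then
\[
\deg_{I\cup y}\Big(\gamma(x-y)^{-4}F+F^0\,\langle U_a,U_{-a}\rangle(x,y)\Big)\leq E.
\]
\end{lem}

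\begin{proof}
Write $\widetilde F=P/\Delta$ in lowest terms. By Lemma \ref{cluster}, the displayed function is the limit of $\widetilde F$ in the direction $\tau_{\{x,y\}}$. It is therefore a constant multiple of $P'/\Delta'$, where $P'$ is a derivative of $P$ of some order, and $\Delta'$ collects the factors of $\Delta$ that are constant in this direction. Since $I\cup y$ is neutral, $\deg_{I\cup y}P'\leq\deg_{I\cup y}\Delta$. Finally, $\deg_{I\cup y}(\Delta/\Delta')=E$.
\end{proof}

\begin{thm}\label{deriv}
If $c\neq0$, then $d\leq101$ for every $f$. There is an absolute constant $C_0$ such that $d\leq C_0(\log n)^5$ for every $c$ and $f$. In particular, $(\V_c^{\otimes n})^{\ZZ_n}$ is strongly finitely generated for all $n$ and $c$.
\end{thm}

\begin{proof}
Consider all nonzero functions $\langle v,u,U_{g_1},\dots,U_{g_j}\rangle$, with $j\geq0$ and arbitrary homogeneous $v,u$. Let $N$ be the largest degree occurring with $j=0$. By \eqref{expand}, every correlation function has $\deg_I\leq N$ for all $I$. By Lemma \ref{cube} applied to the leading term, it is enough to bound $N$.

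Fix $\Lambda>0$. Choose a function $F$ in the family, of degree $D$, which maximizes $D-\Lambda j$, and among these take $j$ largest. This is possible because $D\leq w$. Then
\begin{equation}\label{extreme}
N\leq D-\Lambda j.
\end{equation}
Insert $\ell\geq2$ probes into $F$. If a probe has a pole of order $h>0$ at $v$ or $u$, the leading coefficient of that pole belongs to the family. It has $j+\ell-1$ generators and degree $D-2\ell+h$. The choice of $F$ therefore gives
\begin{equation}\label{pole}
h<2\ell+\Lambda(\ell-1).
\end{equation}
Poles between two generators have order at most $4$.

\emph{The case $c\neq0$.} Suppose first that $\langle U_a,U_{-a}\rangle=\kappa(z_1-z_2)^{w-4}\neq0$ for some $a\neq0$. Applied to this two-point function with $I=\{1\}$, Lemma \ref{probe} gives
\[
\deg_{\{1,y\}}\frac{(z_1-z_2)^w+(x-y)^w}{(z_1-z_2)^4(x-y)^4}\leq8.
\]
The left side is at least $w-9$, so $w\leq17$ and we are done.

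Otherwise take $\Lambda=8$ and $\ell=2$. By \eqref{pole}, $E\leq4j+22$ in Lemma \ref{probe}. Hence $\deg_IF\leq4j+26$ for all $I$, and Lemma \ref{cube} gives $D<8j+52$. By \eqref{extreme}, $N\leq51$, so $d\leq101$.

\emph{Arbitrary $c$.} Put $\ell=4(\lfloor\log_2n\rfloor+1)$ and $\Lambda=8\ell(\ell+1)$. Let $I$ have charge $a\neq0$. Form $\widetilde F$ by inserting two copies of each of $U_{2^ia}$ and $U_{-2^ia}$, for $0\leq i\leq\log_2n$.

The indicator vectors of the neutral sets of probes span $\CC^\ell$. To see this, take a function on the probes whose sum over each neutral set is zero. The neutral pairs show that its values on the $i$th group are $\theta_i,\theta_i,-\theta_i,-\theta_i$. The triples $(2^ia,2^ia,-2^{i+1}a)$ give $\theta_{i+1}=2\theta_i$. The binary expansion of $n$ then gives $n\theta_0=0$.

Thus $\tau_I$ is a linear combination of $\ell+1$ neutral indicator vectors. Of these, $\ell$ involve only probes, and the last belongs to $I$ together with a probe of charge $-a$. Write $\widetilde F=P/(\Delta_0\Delta_1)$, where $\Delta_1$ collects the pole factors involving a probe. By Lemma \ref{cluster}, $P$ has degree at most $\deg\Delta_1$ in each of the first $\ell$ directions, and at most $\deg_I\Delta_0+\deg\Delta_1$ in the last. The degree of a polynomial along a linear combination of vectors is at most the sum of its degrees along them. With \eqref{pole} we get
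\[
\deg_I\widetilde F\leq(\ell+1)\deg\Delta_1\leq(\ell+1)\ell\big(4j+(2\Lambda+6)\ell\big).
\]

The same bound holds for $\deg_IF$. Indeed, the double pole of a pair of opposite probes gives $2U_0$, twice the conformal vector. The double pole of $U_0$ at an insertion outside $I$ multiplies that insertion by its weight. Some insertion outside $I$ has positive weight, since $a\neq0$. So a nonzero multiple of $F$ is an iterated Laurent coefficient of $\widetilde F$ in variables outside $I$.

Lemma \ref{cube} and \eqref{extreme} now give $N\leq2\ell^2(\ell+1)(2\Lambda+6)=O(\ell^5)$. Finite generation follows from $w=2k+d\leq2n+d$.
\end{proof}

\section{The orbifold $(\V_c^{\otimes n})^{\ZZ_n}$ for large $n$}

Call an atom \emph{standard} if it has the form $(m_1g,\dots,m_kg)$, where $g$ is a unit and the $m_i$ are positive integers with sum $n$. Savchev and Chen \cite[Section 5]{SC} and Yuan \cite{Y} proved that every atom of length at least $\lfloor n/2\rfloor+2$ is standard.

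When studying one standard atom we take $g=1$. We call $m_i$ the \emph{mass} of the letter $i$, and letters of mass $1$ are \emph{ones}. Let $r$ be the number of ones and $\mu$ the largest mass, and put
\[
\Omega_S=\sum_{i<j}m_im_j(z_i-z_j)^2.
\]

\begin{lem}\label{exist}
Let $S$ be standard and $c$ arbitrary. Then $\Omega_S$ is a leading term supported on $S$ and its reorderings. So is every nonzero translation invariant form of degree $0$ or $1$ that is symmetric in equal letters. In particular $\beta(n,c)\geq2n+2$.
\end{lem}

\begin{proof}
Let $k=|S|$. Each of these polynomials defines a functional $f$ on $\cO_{\leq k}/\cO_{\leq k-1}$ that kills derivatives and products of total length at most $k$. In weights $2k$ and $2k+1$ there is nothing more to check.

In weight $2k+2$ we must also define $f([R,1])$ for $|R|=k+1$, so that every $[R,1]_I$ is killed. The vector $[R,1]$ does not depend on the order of the letters. Every $I$ separates every pair $x,y$ with $R/xy=S$ up to order. By Lemma \ref{wick}, such a pair contributes to $f([R,1]_I)$ the number
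\[
t_{I\setminus x}(t_*+t_{I\setminus x})\Omega_S=-t_{I\setminus x}\,t_{I^c\setminus y}\,\Omega_S=2\,{\rm mass}(I\setminus x)\,{\rm mass}(I^c\setminus y).
\]
These two masses are the residues of $-g_x$ and $-g_y$ in $\{0,\dots,n-1\}$. So the total contribution does not depend on $I$, and we define $f([R,1])$ to be its negative. If $R$ is an atom, any value will do. For the last assertion take $S=(1^n)$.
\end{proof}

\begin{lem}\label{long}
Let $S$ be standard with $r\geq\mu+4$, and let $F=F_S\ne0$ belong to a leading term with $d\geq2$. Then $d=2$ and $F$ is a multiple of $\Omega_S$.
\end{lem}

\begin{proof}
Let $\mu\leq q\leq r-3$. Split any letter $*$ of $S$ into letters $x,y$ of charges $-q$ and $m_*+q$. Then $A\cup x$ is neutral for every $A\subset S\setminus*$ of mass $q$. We can choose $A$ to avoid two given letters, and we can choose it to contain one given letter of $S\setminus *$. So no pair other than $x,y$ merges to give an atom, and \eqref{first} holds for all $A,A'\subset S\setminus*$ of mass $q$.

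Let $o$ be a one. Let $B,B'$ be two other single ones, or let $B=\{l\}$ with $m_l>1$ and let $B'$ consist of $m_l$ other ones. Choose a further one $*$, and a set $K$ of further ones such that $B\cup K$ has mass $\mu$. Subtract the first equation of \eqref{first} for $(B\cup K,B'\cup K)$ from the equation with $o$ added to both sets. This gives
\begin{equation}\label{ones}
(t_B-t_{B'})\,t_oF=0.
\end{equation}
Together with translation invariance, \eqref{ones} shows that
\[
t_oF=\kappa\rho_o^{\,d-1},\qquad\rho_o=\sum_im_i(z_i-z_o).
\]
By symmetry, $\kappa$ does not depend on $o$. For two ones $o,o'$, equality of the mixed derivatives gives $\kappa\rho_o^{d-2}=\kappa\rho_{o'}^{d-2}$. The two linear forms are not proportional, so $\kappa=0$ if $d\geq3$. If $d=2$, then $t_o\Omega_S=-2\rho_o$, and Lemma \ref{exist} lets us subtract a multiple of $\Omega_S$ to make $\kappa=0$.

Now $F$ does not depend on the ones. Apply \eqref{first} with $q=\mu$, where $A$ consists of a letter $l$ of mass greater than $1$ and some ones, and $A'$ consists of ones. If $*$ is a one we get $t_l^2F=0$, and for any other $*$ we then get $t_lt_*F=0$. Hence $F=0$.
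\end{proof}

Let $\varphi$ be Euler's function and $\mathsf p$ the partition function, with $\mathsf p(j)=0$ for $j<0$.

\begin{thm}\label{count}
Suppose that $c\neq0$ and $w\geq n+107$, or that $c$ is arbitrary and $w\geq n+6+C_0(\log n)^5$. Then the number of generators of weight $w$ in a minimal strong generating set of $(\V_c^{\otimes n})^{\ZZ_n}$ is
\[
\dim Q_w=
\begin{cases}
\varphi(n)\big(\mathsf p(j)+\mathsf p(j-1)\big)&\text{if }w=2n+2-2j,\\
\varphi(n)\sum_{i<j}\mathsf p(i)&\text{if }w=2n+1-2j,
\end{cases}
\qquad j\in\ZZ.
\]
In particular, $\beta(n,c)=2n+2$ for all $c\neq0$ if $n\geq104$, and for all $c$ if $n$ is sufficiently large.
\end{thm}

\begin{proof}
By Theorem \ref{deriv}, the level $k=n-e$ of any $f\in Q_w^*$ satisfies $2k\geq n+6$, that is, $n\geq2e+6$. So all atoms of length $k$ are standard. If such an atom has $b\geq1$ letters of mass greater than $1$, then $r=n-e-b$ and $\mu\leq e-b+2$. Hence $r\geq\mu+4$, and this also holds for $b=0$.

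The unit $g$ is determined by the atom. Indeed, suppose that $g'$ is another choice and $g=m'g'$ with $0<m'<n$. Then $rm'\leq n$, and $m_i<r$ for all $i$. So the masses with respect to $g'$ are $m'm_i$, and their sum forces $m'=1$.

Up to order, these atoms thus correspond to pairs consisting of a unit and a partition of $e$, with parts $m_i-1$. By Lemmas \ref{exist} and \ref{long}, each contributes one leading term with $d=0$, one with $d=2$, and none with $d\geq3$. For $d=1$ it contributes one for each distinct part of the partition. The number of distinct parts, summed over the partitions of $e$, is $\sum_{i<e}\mathsf p(i)$. This gives the formula. For the last assertion, the formula applies to all $w\geq2n+3$ and gives zero, while Lemma \ref{exist} gives the lower bound.
\end{proof}

\section{The orbifold $(\V_c^{\otimes n})^{\ZZ_n}$ at generic central charge}

From now on we rescale the generators so that $\gamma=1$ and $c=2/(n\epsilon^2)$ in \eqref{ope}. We identify the spaces $\cO$ for different $\epsilon$ by a basis of ordered monomials. The value $\epsilon=0$ is the generalized free field limit, and we study it first. Write $\Phi\equiv\Phi'$ if $\Phi F_S=\Phi'F_S$ for the polynomial $F_S$ under discussion.

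\begin{lem}\label{free}
Let $\epsilon=0$ and let $f$ have level $k$. If $k=2$, then $d\leq5$. Let $k\geq3$ and let $S$ be an atom of length $k$. Suppose that $b\neq0$ and that $-b$ does not occur in $S$. Let $1,\dots,\nu$ be the letters of charge $b$, where $\nu\geq0$, and put $p_m=t_1^m+\dots+t_\nu^m$. Then, for $m\geq4$,
\begin{align}
p_mp_l&\equiv\Big(\nu+\frac l{m+l}\Big)p_{m+l}&&\text{for }l\geq1,\label{pp}\\
(\nu+1)\,t_J^m&\equiv p_m&&\text{for $J$ of charge $b$ with $|J|\geq2$.}\label{tj}
\end{align}
Moreover $t_i^5\equiv0$ for every letter $i$ whose charge has order two.
\end{lem}

\begin{proof}
We apply $f$ to corrections with $|R|=k+2$ and drop the common factor $\frac16$. The omitted terms in Lemma \ref{wick} do not contribute.

For $k=2$ take $R=(a,a,-a,-a)$, $I=\{1,3\}$, $I'=\{2,3\}$ and
\begin{equation}\label{four}
\Phi=uv\Psi,\qquad u=t_1-t_2,\quad v=t_3-t_4,\quad T=t_1+t_2,
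\end{equation}
with $\Psi=T^{d-6}$. The sets $I$ and $I'$ give opposite values. Let $t$ belong to the surviving letter of charge $a$. The pairs $(3,2)$ and $(1,4)$ each contribute to $I$ the nonzero term
\begin{equation}\label{central}
\int_0^t\lambda^3(t-\lambda)^2\,\Psi\big|_{T=t+\lambda,\ u^2=v^2=(t-\lambda)^2}\,d\lambda.
\end{equation}
If $2a=0$, the pairs $(1,2)$ and $(3,4)$ also occur. They have $T=0$, so they matter only for $d=6$, where the total is $(\frac1{30}-\frac85)t^6\neq0$. Hence $d\leq5$.

For $k\geq3$, form $R$ by adding to $S$ a letter $x$ of charge $-b$ and a letter $0$ of charge $b$. The only pairs of opposite charge are $(x,i)$ with $0\leq i\leq\nu$. Take $\Phi=(-t_x)^{m-4}t_0^l\Psi$, where $\Psi$ is a polynomial in the sums $\sum_{i=0}^\nu t_i^h-(-t_x)^h$ and the variables of the other letters of $S$. After any contraction, these sums become $p_h$. So $\Psi$ becomes an arbitrary polynomial symmetric in the letters of charge $b$. For $\nu,l\geq1$, the neutral sets $\{x,0\}$ and $\{x,1\}$ give, after symmetrization, $\Psi$ times
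\[
\frac{p_{m+l}}m\qquad\text{and}\qquad\frac{p_{m+l}}{\nu(m+l)}+\frac{p_mp_l-p_{m+l}}{\nu m},
\]
respectively. This proves \eqref{pp}. The set $J$ in \eqref{tj} contains no letter of charge $b$, because $S$ is an atom. For $l=0$, the sets $\{x,0\}$ and $J\cup x$ give $p_m/m$ and $(\nu+1)t_J^m/m$. This proves \eqref{tj}.

If the charge of $i$ has order two, add two letters $x,0$ of that charge. Take $\Phi=t_0$ times any polynomial in the letters other than $x,0,i$. The sets $\{x,i\}$ and $\{x,0\}$ give $\frac25t_i^5$ and $(\frac14-\frac15)t_i^5$, so $t_i^5\equiv0$.
\end{proof}

We record some consequences. If $2\leq|J|\leq k-2$, then \eqref{tj} applies to $J$ or to its complement, because $S$ is an atom. Evaluating $p_4p_1p_2$ by \eqref{pp} in two ways gives $\frac{\nu+1}{105}p_7\equiv0$. For $\nu=2$, the identity $p_6=p_1p_5-\frac12(p_1^2-p_2)p_4$ gives $p_6\equiv\frac{19}{20}p_6$. Thus
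\begin{equation}\label{vanish}
p_7\equiv0,\qquad p_6\equiv0\ \text{ if }\nu=2,\qquad p_5\equiv0\ \text{ if }\nu=1.
\end{equation}
By \eqref{pp}, once some $p_m$ with $m\geq4$ vanishes, so do all later ones. Next, if a polynomial symmetric in $1,\dots,\nu$ is killed by all $p_h$ with $h\geq m$, then it is killed by $t_1^m$. This is because the symmetrization of any multiple of $t_1^m$ lies in the ideal $(p_m,p_{m+1},\dots)$. In particular, if $m\geq4$ and $p_{m+1}\equiv0$, then $p_mF_S$ does not depend on the letters of charge $b$.

\begin{prop}\label{eight}
Let $\epsilon=0$, $n\geq4$ and $k\geq3$. Then $d\leq8$. If $k\geq n-2$, then $d\leq6$.
\end{prop}

\begin{proof}
Suppose that $F=F_S\neq0$ and $d\geq7$. If $p_5\equiv0$ for every $b$, then $t_J^5\equiv0$ for all $J$, contrary to Lemma \ref{cube}. So $p_5F\neq0$ for some $b$, and $\nu\geq2$ by \eqref{vanish}.

Fix any $b$ with $\nu\geq2$. Let $M$ be the set of letters of other charges, and let $K$ be a nonempty proper subset of $M$. By \eqref{tj}, $(t_K+t_i)^4\equiv(t_K+t_j)^4$ for $i,j\leq\nu$. Multiply by $t_i^4$, sum over $i$ and $j$, and use \eqref{pp}. We obtain
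\[
2t_K^3p_5+5t_K^2p_6\equiv0.
\]
This also holds for $K=\emptyset$ and $K=M$, since $t_M\equiv-p_1$. Adding the same relation for $M\setminus K$ gives $(9-6\nu)t_K^2p_6\equiv0$. Hence
\[
t_K^2p_6\equiv t_K^3p_5\equiv0\qquad\text{for all }K\subset M.
\]
The polynomial $p_6F$ depends only on $M$, so it has degree at most $1$ by Lemma \ref{cube}. If it vanishes, then $p_5F$ depends only on $M$ and has degree at most $3$. This proves $d\leq8$.

Now let $k\geq n-2$. If $|M|\leq1$, these polynomials are constant by translation invariance, which contradicts $d\geq7$. We list the other atoms using \cite{SC,Y}, and inspection for $n\leq6$. Up to a unit, they are $(1^{n-4},2,2)$ with $n\geq6$, and $(1,3,4,4)$ with $n=6$.

For these we use the following fact: the ideal $(X^{\alpha+1},Y^{\alpha'+1},(X+Y)^{\alpha''+1})$ of $\CC[X,Y]$ contains all forms of degree $D>\frac12(\alpha+\alpha'+\alpha'')$. Indeed, a dual binary form would have three roots of multiplicities at least $D-\alpha$, $D-\alpha'$ and $D-\alpha''$.

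For $(1,3,4,4)$ we have $b=4$. Let $y$ have charge $1$ and let $i$ have charge $4$. By \eqref{tj} and \eqref{vanish}, $t_y^5\equiv t_i^6\equiv(t_y+t_i)^5\equiv0$, so $t_y^2t_i^5\equiv0$. The polynomial $p_5F$ depends only on the difference of the two variables in $M$. So its degree is at most $1$, a contradiction.

For $(1^{n-4},2,2)$, let $i,j$ be distinct ones and let $y$ have charge $2$. For $b=1$, the polynomial $p_6F$ has degree at most $1$, is translation invariant, and is symmetric in the two letters of $M$. So it is constant, and hence zero. Thus $t_i^6\equiv t_y^6\equiv(t_i+t_y)^4\equiv0$, which gives $t_y^2t_i^5\equiv t_i^2t_y^5\equiv0$. For $b=1$ it follows as before that $p_5F$ has degree at most $1$. For $b=2$, the polynomial $p_5F$ is killed by all $t_i^2$, and by all $t_i+t_j$ because of \eqref{tj}. Again its degree is at most $1$. Both cases contradict $d\geq7$.
\end{proof}

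By Theorem \ref{deriv}, only weights $w\leq2n+101$ matter when $c\ne0$. In each weight, $C_1$ is spanned by finitely many vectors that depend polynomially on $\epsilon$. So if $Q_w\neq0$ for infinitely many $c$, there is a polynomial family
\begin{equation}\label{family}
f=f_0+\epsilon f_1+\epsilon^2f_2+\cdots,\qquad f_0\neq0,
\end{equation}
of functionals of weight $w$ which kills $C_1$ for every $\epsilon$.

\begin{thm}\label{generic}
Let $n\geq6$. Then $\beta(n,c)=2n+2$ for all but finitely many $c$.
\end{thm}

\begin{proof}
Suppose that \eqref{family} exists with $w\geq2n+3$. Let $k$, $d$ and $F=F_S\neq0$ refer to $f_0$. For later use we also allow $n=5$. Lemma \ref{free} and Proposition \ref{eight} give $w\leq2n+2$ if $k\leq n-2$. So, up to a unit, either $S=(1^n)$ and $d\geq3$, or $S=(1^{n-2},2)$ and $d\geq5$.

Write $S$ as $r$ ones followed by a last letter $*$, and assume $r\geq4$; this is automatic for $n\geq6$. Take $R=(1^r,-2,2-r)$. As in Lemma \ref{long}, only its last two letters merge to give an atom. Moreover $R$ has no pair of opposite charges, so its corrections are divisible by $\epsilon$. Dividing by $\epsilon$ and then setting $\epsilon=0$ shows that $F$ satisfies \eqref{first} for all two-element sets $A,A'$ of the $r$ ones. For distinct $i,j,o,o'\leq r$ this gives
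\begin{equation}\label{two}
(t_i-t_j)(t_*+2t_o+t_i+t_j)\equiv0,\qquad(t_i-t_j)(t_o-t_{o'})\equiv0,\qquad(t_i-t_j)^3\equiv0.
\end{equation}

Let $S=(1^n)$. Then $F$ is symmetric in all variables, and \eqref{two} with translation invariance gives $(n-5)(t_i-t_j)t_o\equiv0$. For $n\geq6$ this is \eqref{ones}, and the argument following \eqref{ones} gives $F=0$.

For the remaining case we first solve \eqref{two}, which can be done for both atoms. Set $z_*=0$ and put $P_h=\sum_{i\leq r}z_i^h$. By \eqref{two} and antisymmetry,
\[
(t_i-t_j)F=(z_i-z_j)\,G(z_i+z_j,P_1)
\]
for a polynomial $G$. These expressions sum to zero over the pairs $(1,2)$, $(2,3)$, $(3,1)$, and $z_1,z_2,z_3,P_1$ are algebraically independent. The cyclic sum of $(z_1-z_2)(z_1+z_2)^h$ vanishes only for $h\leq1$, as one sees by setting $z_3=0$. Therefore
\[
F=\alpha_1P_1^d+\alpha_2P_1^{d-2}P_2+\alpha_3P_1^{d-3}P_3.
\]
For a set $J$ of $j$ of the $r$ ones, it follows that
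\begin{equation}\label{values}
t_J^dF/d!=F(\tau_J)=j^{d-2}(\alpha_1j^2+\alpha_2j+\alpha_3).
\end{equation}
If $S=(1^{n-2},2)$, then \eqref{tj} and \eqref{vanish} give $t_J^5\equiv0$ for $j=2,3,4$. So \eqref{values} vanishes at three positive values of $j$, and $F=0$. This contradiction and Lemma \ref{exist} prove the theorem.
\end{proof}

\section{The orbifolds $(\V_c^{\otimes4})^{\ZZ_4}$ and $(\V_c^{\otimes5})^{\ZZ_5}$}

In these two cases one weight requires further terms of \eqref{family}. We first dispose of the other weights. For a polynomial $H$ symmetric in $z_1,z_2,z_3$, we write $h_{ijl}=t_1^it_2^jt_3^lH$ when $i+j+l=\deg H$.

\begin{lem}\label{reduce}
Let $\epsilon=0$. If $(n,k)=(4,3)$ or $(5,4)$, then $d\leq5$. If $n=k=4$, then $d\leq4$. Moreover, no family \eqref{family} exists with $n=4$ and $w\geq13$, or with $n=5$ and $w\geq14$.
\end{lem}

\begin{proof}
In all three cases $d\leq6$ by Proposition \ref{eight}. For $S=(1,1,2)$ and $b=1$ we have $p_6\equiv p_5p_1\equiv p_4p_2\equiv p_1^6\equiv0$. These span the symmetric sextics in two variables, so $d\neq6$.

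For $S=(1^4)$ we have $p_1\equiv0$, so $p_5\equiv0$ and $p_4F_S$ is constant. If $d\geq5$, then $t_J^4\equiv0$ for all $J$, contrary to Lemma \ref{cube}.

Let $n=5$, $S=(1,1,1,2)$, $H=F_S$ and $d\geq5$. By \eqref{pp} and \eqref{tj} with $b=2$, the polynomial $t_4^4H=2(t_1+t_2)^4H$ is killed by $t_4$ and by all $t_i+t_j$ with $i<j\leq3$. Hence
\begin{equation}\label{H}
(t_1+t_2)^4H=(t_1+t_2+t_3)^4H=0.
\end{equation}
Suppose that $d=6$. Then \eqref{pp} with $b=1$ gives $h_{510}=\frac{13}{12}h_{600}$, $h_{420}=\frac76h_{600}$ and $h_{411}=\frac{37}{30}h_{600}$. The relation $(t_1+t_2)^6\equiv0$ gives $h_{330}=-\frac52h_{600}$, and $t_1t_2(t_1+t_2)^4\equiv0$ then gives $\frac72h_{600}=0$. Finally $t_3(t_1+t_2)^5\equiv t_3^2(t_1+t_2)^4\equiv0$ gives $h_{321}=h_{222}=0$. So $H=0$.

For the last assertion, the only case left is $n=5$, $S=(1^5)$ and $d\geq4$. By \eqref{tj}, the expression \eqref{values} vanishes at $j=2,3$, so it equals $\alpha_1j^{d-2}(j-2)(j-3)$. By symmetry and translation invariance its values at $j=1$ and $j=4$ agree up to sign. Hence $\alpha_1=0$ and $F_S=0$.
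\end{proof}

\begin{thm}\label{small}
For all but finitely many $c$ we have $\beta(5,c)=12$, and the orbifold $(\V_c^{\otimes4})^{\ZZ_4}$ is of type
\[
(2,4^2,5,6^4,7^3,8^8,9^5,10^8,11^4).
\]
\end{thm}

\begin{proof}
Suppose that \eqref{family} exists with $(n,w)=(4,12)$ or $(5,13)$. Let $o_j$ be the order of vanishing in $\epsilon$ of $f|_{\cO_{\leq j}}$. For $n=4$ we have $o_4=0$. For $n=5$ we have $o_4<\infty$, since Lemma \ref{long} excludes level $5$ when $\epsilon\neq0$.

In these weights there are no leading terms of level $k\leq3$ at $\epsilon=0$. The proof of this used only derivatives, products of length at most $k$, and corrections with $|R|=k+2$, all lying in $\cO_{\leq k+1}$. If $o_j=o_{j+1}<\infty$ for $j=2$ or $3$, that proof would apply to the lowest coefficient of $f|_{\cO_{\leq j+1}}$ and give a contradiction. Therefore
\begin{equation}\label{orders}
o_3\geq o_4+1,\qquad o_2\geq o_4+2.
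\end{equation}
Also, if a word $S$ of length $j$ is not an atom, then $f([S,\Phi])$ has order at least $o_{j-1}$.

Let $H$ be the polynomial attached to the atom $(1,1,1,n-3)$ by the coefficient of $\epsilon^{o_4}$ in $f$. After multiplying charges by a unit, we may assume $H\neq0$. Let $6\Gamma$ be the polynomial attached to $(1,1,n-2)$ by the coefficient of $\epsilon^{o_4+1}$, and put $\kappa_{ij}=t_1^it_2^j\Gamma$ for $i+j=w-6$.

Take $R=(1,1,1,-1,n-2)$, and call its fourth letter $x$. Only its last two letters merge to give an atom. Use $I=\{x,1\}$, $I'=\{x,2\}$ and $\Phi=(-t_x)^{m-4}t_1^l(s+t_x)^h$, where $s=t_1+t_2+t_3$ and $m+l+h=w-6$. The terms with a factor $\gamma$ were computed in the proof of \eqref{pp}. By \eqref{orders}, the coefficient of $\epsilon^{o_4+1}$ in the value of $f$ on this correction gives
\begin{multline}\label{mixed}
\Big(t_1^mt_2^l-\frac{m+2l}{m+l}\,t_1^{m+l}\Big)(t_1+t_2)^h\,\Gamma\\
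=m\Big(t_1^l\int_{t_2}^{t_1}(2\lambda-s)\lambda^{m-4}(s-\lambda)^h\,d\lambda\Big)H.
\end{multline}

\emph{The case $n=5$.} Equations \eqref{H} came from corrections for the word $(1,1,1,2,2,3)$, in which no pair merges to give an atom. The terms of these corrections that contain $\epsilon$ therefore have order greater than $o_4$ under $f$. So our $H$ satisfies \eqref{H}, which gives
\[
(h_{500},h_{410},h_{320},h_{311},h_{221})=\xi\,(60,-6,-3,0,2)+\zeta\,(20,-4,0,1,0)
\]
for some $\xi,\zeta$. For the indicated values of $(m,l,h)$, equation \eqref{mixed} reads
\begin{align*}
(6,1,0):&&\kappa_{61}-\tfrac87\kappa_{70}&=84\xi+42\zeta,\\
(5,2,0):&&\kappa_{52}-\tfrac97\kappa_{70}&=80\xi+\tfrac{110}3\zeta,\\
(4,3,0):&&\kappa_{43}-\tfrac{10}7\kappa_{70}&=24\xi+20\zeta,\\
(5,1,1):&&\kappa_{52}-\tfrac16\kappa_{61}-\tfrac76\kappa_{70}&=\tfrac{45}2\xi-5\zeta,\\
(4,2,1):&&\kappa_{43}+\kappa_{52}-\tfrac43\kappa_{61}-\tfrac43\kappa_{70}&=-12\xi-\tfrac{40}3\zeta,\\
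(4,1,2):&&\kappa_{43}+\tfrac45\kappa_{52}-\tfrac75\kappa_{61}-\tfrac65\kappa_{70}&=-8\xi.
\end{align*}
Substituting the first three equations into the last three yields
\[
\kappa_{70}=609\xi+\tfrac{1456}3\zeta=28\xi+98\zeta=-63\xi-\tfrac{497}{18}\zeta.
\]
So $3\xi+2\zeta=234\xi+323\zeta=0$, and $H=0$. This contradiction, with Lemmas \ref{exist} and \ref{reduce}, proves the first assertion.

\emph{The case $n=4$.} Here $H$ is symmetric in four variables, translation invariant, and killed by $(t_1+t_2)^4$. So $(h_{400},h_{310},h_{220},h_{211})=\xi\,(9,-3,1,1)$. For $(m,l,h)=(5,1,0)$, $(4,2,0)$ and $(4,1,1)$, equation \eqref{mixed} reads
\[
\kappa_{51}-\tfrac76\kappa_{60}=30\xi,\qquad\kappa_{42}-\tfrac43\kappa_{60}=16\xi,\qquad\kappa_{42}-\tfrac15\kappa_{51}-\tfrac65\kappa_{60}=-8\xi.
\]
No pair in $(1,1,2,2,2)$ merges to give an atom, so the last relation of Lemma \ref{free} holds for $\Gamma$. That is, $(t_1+t_2)^5\Gamma=0$. Hence
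\[
(\kappa_{60},\kappa_{51},\kappa_{42},\kappa_{33})=\xi\,(180,240,256,-546).
\]
In the notation of \eqref{four}, this gives $u^6\Gamma=16080\,\xi$ and $u^4T^2\Gamma=-3296\,\xi$. The atoms $(3^4)$ and $(3,3,2)$ give the same formulas with a second parameter $\xi'$.

Now use the correction \eqref{four} with $a=1$ and $\Psi=T^2,u^2,v^2$, and take the coefficient of $\epsilon^2$. Merging the letters $3,4$ gives $-\frac12u\int_{-u}^uv^2\Psi\,dv$, applied to $6\Gamma$. Merging $1,2$ gives the corresponding term for $(3,3,2)$, with $u$ and $v$ exchanged. The remaining term is a fixed multiple of \eqref{central}. Thus, for some constant $\theta$,
\[
\frac{3296}3(\xi+\xi')+\frac\theta{24}=0,\qquad
16080\Big(\frac\xi3+\frac{\xi'}5\Big)=16080\Big(\frac\xi5+\frac{\xi'}3\Big)=\frac\theta{280}.
\]
These equations force $\xi=\xi'=0$, a contradiction. So $\beta(4,c)\leq11$ for all but finitely many $c$.

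It remains to count the generators of weight at most $11$. For all but finitely many $c$, the dimension of $Q_w$ is at most its value at $\epsilon=0$. At $\epsilon=0$ the number of leading terms is at most the following.
\[
\begin{array}{c|cccccccc}
w&4&5&6&7&8&9&10&11\\\hline
(1,3),\ (2,2)&2&1&2&1&2&1&0&0\\
(1,1,2),\ (3,3,2)&&&2&2&4&4&6&2\\
(1^4),\ (3^4)&&&&&2&0&2&2
\end{array}
\]
The entries count translation invariant polynomials with the required symmetry. We have also imposed $d\leq5$ in the first row, and the relations $p_1^5\equiv0$ and $p_4p_1\equiv\frac{11}5p_5$ in the second. Together with $U_0$, this gives the stated type as an upper bound.

Put $\chi(q)=\prod_{i\geq2}(1-q^i)^{-1}$. The character of the orbifold is
\begin{multline*}
\tfrac14\big(\chi(q)^4+\chi(q^2)^2+2\chi(q^4)\big)=1+q^2+q^3+4q^4+5q^5+13q^6\\
+19q^7+42q^8+64q^9+122q^{10}+194q^{11}+\cdots.
\end{multline*}
Through $q^{11}$ this agrees with the character of a freely generated vertex algebra of the stated type. So no generator can be omitted.
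\end{proof}

\begin{cor}\label{main}
For all but finitely many pairs $(n,c)$ with $n\geq5$ and $c\in\CC$, the largest weight in a minimal strong generating set of $(\V_c^{\otimes n})^{\ZZ_n}$ is exactly $2n+2$.
\end{cor}

\begin{proof}
Theorem \ref{count} leaves finitely many values of $n$. For each of them, Theorems \ref{generic} and \ref{small} leave finitely many values of $c$.
\end{proof}

\section{Future work}

We have not determined the exceptional set in Corollary \ref{main}, and we know of no pair that belongs to it.

\begin{conjecture}
We have $\beta(n,c)=2n+2$ for every $n\geq5$ and every $c\in\CC$.
\end{conjecture}

For $c\neq0$ only $5\leq n\leq103$ remain. For $c=0$, the threshold for $n$ that follows from Theorem \ref{deriv} is effective but very large. The complete type also remains open for $n\geq5$, and for $n=3$ at $c=0$. Below the range of Theorem \ref{count}, atoms that are not standard contribute, and a single correction can involve many of them.

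\end{document}
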